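\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Algebraic hypersurfaces of constant mean curvature]{Algebraic hypersurfaces of constant mean curvature and degree at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constant mean curvature, algebraic hypersurface, points at infinity.}
\subjclass[2020]{53A10, 14P05, 53C42}

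\begin{document}

\begin{abstract}
Let $S\subset\R^N$ be a hypersurface of nonzero constant mean curvature which lies in the zero set of an irreducible polynomial of degree $d$. We prove that $d$ is even and $d\neq 4$, with no assumption on the singularities of the zero set. In particular, the conjecture of Barbosa and do Carmo holds in every dimension for $d\leq 5$.
\end{abstract}

\maketitle

\section{Introduction}

There are many algebraic minimal hypersurfaces, beginning with the surfaces of Enneper and Henneberg. When the mean curvature is a nonzero constant, the only known algebraic examples in $\R^N$ are the round spheres and the round cylinders $S^k\times\R^{N-k-1}$. Barbosa and do Carmo \cite{bc} proved that in $\R^3$ there are no other connected examples which are {\it regular}, that is, of the form $F^{-1}(0)$ with $\nabla F\neq 0$ at every real zero of the polynomial $F$. This was extended to globally subanalytic surfaces in \cite{bbcf, sa}. In \cite[p.~177]{bc} it was proposed that the same statement should hold in every dimension.

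The problem has also been studied degree by degree. Perdomo \cite{pe} excluded cubic surfaces in $\R^3$, and Perdomo and Tkachev \cite{pt} excluded irreducible cubics in $\R^N$, singular or not. Barreto, Fontenele and Hartmann \cite{bfh} proved that the degree of a regular example is even, and confirmed the conjecture up to degree three. The first case left open by these papers is that of quartics.

In this note we settle this case, and we remove the regularity assumption from the theorem on odd degrees. We show:

\vspace{2mm}

\noindent {\bf Corollary \ref{cor_even} and Theorem \ref{th_quartic}} {\it Let $F\in\R[x_1,\ldots,x_N]$ be an irreducible polynomial of degree $d$. If some nonempty open subset of $\{F=0,\ \nabla F\neq 0\}$ has nonzero constant mean curvature, then $d$ is even and $d\neq 4$.}

\vspace{2mm}

From this we deduce

\vspace{2mm}

\noindent {\bf Corollary \ref{cor_main}} {\it Let $S\subset\R^N$ be a connected smooth hypersurface of nonzero constant mean curvature, not necessarily complete. If a nonzero polynomial of degree at most five vanishes on $S$, then $S$ is an open subset of a round sphere or of a round cylinder.}

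\vspace{2mm}

We do not prove the full conjecture of Barbosa and do Carmo: even degrees $d\geq 6$ are not decided here.

Our main tool works in all degrees. We take a generic projection of the complex hypersurface and examine its branches along the discriminant and at infinity. It turns out that on the hypersurface $|\nabla F|$ is, up to sign, a polynomial of degree at most $d-2$. For a quartic this gives a quadric, which we study at the real points at infinity. The trace argument in Section \ref{sec_grad} is the classical one behind Abel's theorem (see \cite{gr}). Expanding a quartic in powers of one coordinate is familiar from the theory of isoparametric hypersurfaces \cite{ot}, and in Step 2 of Section \ref{sec_quartic} we adapt the uniqueness argument for graphs of prescribed mean curvature (see \cite{gi}).

\section{The length of the gradient}\label{sec_grad}

Throughout $N\geq 2$. By the mean curvature with respect to a unit normal $\nu$ we mean $\dv\nu$, the sum of the principal curvatures. We write $|\xi|^2=\sum\xi_i^2$ also for complex vectors. For a real polynomial $F$ we put $\Sigma=\{x\in\R^N: F(x)=0,\ \nabla F(x)\neq 0\}$, and we denote by $\Phi$ the leading form of $F$.

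\begin{definition}
We call $F\in\R[x_1,\ldots,x_N]$ a CMC polynomial if it is irreducible and some nonempty open subset of $\Sigma$ has nonzero constant mean curvature.
\end{definition}

Such a polynomial has a smooth real zero. Hence it is irreducible over $\C$, and every nonempty open subset of $\Sigma$ is Zariski dense in $X=\{F=0\}\subset\C^N$.

We use the Puiseux theorem with parameters. Consider a monic polynomial whose coefficients are holomorphic near $(0,\xi_0)$ in the variables $(\theta,\xi)$, and whose discriminant vanishes only for $\theta=0$. Then for some $r\geq 1$ its roots are holomorphic functions of $(\tau,\xi)$, where $\theta=\tau^r$.

\begin{theorem}\label{th_G}
Let $F$ be a CMC polynomial of degree $d$. There are a number $H>0$ and real polynomials $G\neq 0$, $K$, $L$, with $\deg G\leq d-2$, $\deg K=d-2$ and $\deg L\leq d-4$, such that
\begin{align}
|\nabla F|^2&=G^2+KF,\label{I}\\
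\nabla F\cdot\nabla G&=BG+LF,\quad\text{where } B=\Delta F-\tfrac12K-HG.\label{II}
\end{align}
On the whole of $\Sigma$ the field $\nu=\nabla F/G$ is a unit normal with mean curvature $H$. Moreover, every irreducible complex factor $P$ of $\Phi$ divides $|\nabla P|^2$.
\end{theorem}

\begin{proof}
On a connected open subset of $\Sigma$ choose a unit normal $\nu$ with constant mean curvature $H>0$, and put $\varphi=\nabla F\cdot\nu$. Then $\varphi^2=|\nabla F|^2$ and
\begin{equation}\label{eq_H}
H\varphi=\Delta F-D^2F(\nu,\nu)=\Delta F-\frac{D^2F(\nabla F,\nabla F)}{|\nabla F|^2}.
\end{equation}
Thus $\varphi$ is the restriction of a nonzero rational function on $X$, which we again denote by $\varphi$.

After a generic rotation and a rescaling, $F$ is monic of degree $d$ in $z$, where $x=(y,z)\in\C^{N-1}\times\C$. Let $z=\psi_j(y)$, $1\leq j\leq d$, be the local branches of $X$ outside the discriminant, and put $\omega_j=(\varphi/F_z)(y,\psi_j)$. We have
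\begin{equation}\label{eq_branches}
\omega_j^2=1+|\nabla\psi_j|^2,\qquad \dv(\nabla\psi_j/\omega_j)=-H
\end{equation}
for every $j$, because these are identities between rational functions on $X$ which hold on an open subset of $\Sigma$. In particular the $\omega_j$ are holomorphic. Define
$$G(y,z)=\sum_{j=1}^d\omega_j(y)\prod_{i\neq j}(z-\psi_i(y)).$$
Then $G=\varphi$ on $X$. The coefficients of $G$ are rational functions of $y$ with no poles outside the discriminant. Near a general point of the discriminant let $\theta=\tau^r$ be its reduced local equation. By the Puiseux theorem $\nabla\psi_j$, and hence $\omega_j$, is $O(|\theta|^{-1+1/r})$. So the coefficients have no poles at all and $G$ is a polynomial. Replacing it by its real part, we may assume that it is real.

Now we look at infinity. Put $y=\tau^{-r}\xi$, with $\xi$ close to a general point. By the Puiseux theorem $\psi_j=\tau^{-r}\chi_j(\tau,\xi)$, where the $\chi_j$ are holomorphic and the $\chi_j(0,\xi)$ are the roots of $\Phi(\xi,\cdot)$. Since $\nabla\psi_j=\nabla_\xi\chi_j$, the function $\omega_j$ is holomorphic in $(\tau,\xi)$, and (\ref{eq_branches}) gives
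$$\tau^r\dv_\xi(\nabla_\xi\chi_j/\omega_j)=-H.$$
As $H\neq 0$, this forces $\omega_j(0,\xi)\equiv 0$. Consequently $G(\tau^{-r}x)=o(|\tau|^{-r(d-1)})$ for $x$ in an open set, so $\deg G\leq d-2$. We also get $1+|\nabla_\xi\chi_j(0,\xi)|^2=0$ for all $j$, which is the statement about the factors of $\Phi$.

The polynomial $|\nabla F|^2-G^2$ vanishes on $X$, which gives (\ref{I}). Differentiating (\ref{I}) along $\nabla F$ we obtain
$$D^2F(\nabla F,\nabla F)=G\,\nabla F\cdot\nabla G+\tfrac12KG^2\quad\text{on }X.$$
Hence (\ref{eq_H}), which holds on all of $\Sigma$ with $\varphi=G$, gives (\ref{II}). The degrees of $K$ and $L$ are read off from the two identities.
\end{proof}

\begin{corollary}\label{cor_even}
If $F$ is a CMC polynomial, then the real cone $\Gamma=\{x\in\R^N:\Phi(x)=0\}$ has codimension at least two. In particular $\Phi$ does not change sign and $\deg F$ is even.
\end{corollary}

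\begin{proof}
Otherwise some real irreducible factor $P$ of $\Phi$ has a real zero at which $\nabla P\neq 0$. This is impossible, since $P$ divides $|\nabla P|^2$. Hence $\R^N\setminus\Gamma$ is connected.
\end{proof}

We will need two simple lemmas. The second one is due to Heinz \cite{he}.

\begin{lemma}\label{lem_quadric}
Let $a$ be a real polynomial of degree at most two such that $|\nabla a|^2=4\rho^2+4a$, where $\rho\in\R$. Then $a=|u|^2-\rho^2$ in suitable Euclidean coordinates $(u,v)$.
\end{lemma}

\begin{proof}
The quadratic part of $a$ has only the eigenvalues $0$ and $1$, so it equals $|u|^2$. A translation removes the terms linear in $u$. Now compare the linear terms and then the constant terms.
\end{proof}

\begin{lemma}\label{lem_heinz}
If a graph over a ball of radius $R$ in $\R^{N-1}$ has constant mean curvature $\pm H$, then $HR\leq N-1$.
\end{lemma}

\begin{proof}
Apply the divergence theorem to the horizontal part of the unit normal.
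\end{proof}

Note that a set $\{f<0\}$ contains arbitrarily large balls as soon as the leading form of the polynomial $f$ takes a negative value.

\begin{remark}
{\rm The identities (\ref{I}) and (\ref{II}) keep their form under rigid motions, homotheties and multiplication of $F$ by a nonzero constant. We use this freely. They are also satisfied by the product of the equations of two cylinders with the same mean curvature, in any relative position. For this reason several of the arguments below end with a factorization of $F$.}
\end{remark}

\section{The leading form of a quartic has a real zero}\label{sec_leading}

In this section $F$ is a CMC polynomial of degree four which is not invariant under a nonzero translation. We take $\Phi\geq 0$. Now $\deg G\leq 2$ and $L$ is a constant. By (\ref{I}) the quadratic part of $K$ is
$$Q=|\nabla\Phi|^2/\Phi,$$
a nonzero and nonnegative quadratic form.

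\begin{proposition}\label{prop_Q}
The form $Q$ is positive definite.
\end{proposition}

\begin{proof}
Let $e\in\ker Q$ be a unit vector. Take orthonormal coordinates $(t,y)$ with $e=\partial/\partial t$. The degree of $\Phi$ in $t$ is even. If it were $2$ or $4$, then $|\nabla\Phi|^2$ would have larger degree in $t$ than $Q\Phi$. So $\Phi$ does not depend on $t$, and
$$F=ft^3+at^2+bt+c,\qquad K=\kappa t+\mu,\qquad G=g't^2+gt+h.$$
Here $f,\kappa,g'$ are constants, $\deg a,\deg g\leq 1$, $\deg b\leq 2$, and $\mu(y)$ has quadratic part $Q$.

The coefficient of $t^4$ in (\ref{II}) gives $g'=0$. The coefficient of $t^3$ in (\ref{I}) gives $12fa+2\nabla a\cdot\nabla b=\kappa a+f\mu$, so $f=0$. Then the coefficient of $t^4$ in (\ref{I}) shows that $a$ is constant. If $a=0$, then $b\neq 0$ and $\Sigma$ contains a graph over $\{b\neq 0\}$, contrary to Lemma \ref{lem_heinz}. Hence $a\neq 0$ and $\kappa=0$. The coefficients of $t^2$ are
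$$4a^2+|\nabla b|^2=g^2+a\mu,\qquad \nabla b\cdot\nabla g=g(\Delta b-Hg)+La.$$
By the second equation $g=\partial G/\partial t$ is constant. By the first one $a>0$, and we may take $a=1$. Let $P$ be the Hessian of $b/2$. Then $Q=4|Py|^2$, so $P\neq 0$. The constant $g$ depends linearly on $e\in\ker Q$. Choosing $e$ suitably, we may therefore assume that either $g=0$ or $P$ is invertible.

Put $T=t+b/2$ and write, with new polynomials $c(y)$ and $h(y)$,
$$F=T^2+c,\qquad G=gT+h.$$
Since $\Sigma\neq\emptyset$, the set $\{c<0\}$ is nonempty. Let $Y=\nabla b/2$, regarded also as a derivation, and let $\sigma=1+|Y|^2$ and $\omega=Hg-2\tr P$. Comparing the powers of $T$ in (\ref{I}) and (\ref{II}) we find $K=4\sigma-g^2$, $L=\omega g$ and
\begin{gather}
2Yc=gh,\qquad |\nabla c|^2=h^2+Kc,\label{eq_P1}\\
g(\Delta c-Hh)=\tfrac12gK+2Yh+\omega h,\qquad \nabla c\cdot\nabla h=h(\Delta c-Hh)+\omega gc.\label{eq_P2}
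\end{gather}

Suppose that $g=0$. Along a trajectory of $Y$ which starts in $\{c<0\}$ the function $c$ is constant, $h$ satisfies $2Yh=-\omega h$, and $h^2\geq 4\sigma|c|\geq 4|c|$. The trajectory is defined for all real times. Hence $\omega=0$, $h$ is constant on it, and $|Y|$ is bounded on it. At time $\theta$ the vector $Y$ is $\exp(\theta P)$ times its initial value. As $P$ is symmetric, we get $PY=0$ on $\{c<0\}$. So $P^2=0$, a contradiction.

Suppose now that $g\neq 0$. Then $P$ is invertible, and after a translation $Y=Py$. Apply $Y$ to the second equation of (\ref{eq_P1}). We obtain
$$g\nabla c\cdot\nabla h-2\nabla c\cdot P\nabla c=2h\,Yh+8(Y\cdot PY)c+\tfrac12Kgh.$$
By (\ref{eq_P2}) and (\ref{eq_P1}) this is the same as
\begin{equation}\label{eq_P3}
\nabla c\cdot(2P-\omega)\nabla c=\Theta c,\qquad \Theta=2\omega g^2-4\omega\sigma-8\,Y\cdot PY.
\end{equation}

The set $\Sigma$ contains a graph over $\{c<0\}$. By Lemma \ref{lem_heinz} the leading form of $c$ is nonnegative. Thus $c$ changes sign and has degree $2$ or $4$. Such a polynomial has a simple irreducible factor $c'$ which changes sign. Let $S$ be an open piece of the real hypersurface $\{c'=0\}$ on which $\nabla c\neq 0$. By (\ref{eq_P1}) and (\ref{eq_P3}), the field $n=\nabla c/h$ is a unit normal of $S$ with
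$$Y\cdot n=g/2,\qquad n\cdot Pn=\omega/2.$$
Let $A=dn$, and let $\top$ denote the tangential part. Differentiating along $S$ we get $AY^\top=-(Pn)^\top$ and $A(Pn)^\top=0$. Since $A$ is symmetric, $(Pn)^\top=0$. Hence $n$ lies in $V=\ker(2P-\omega)$. It follows that $\omega\neq 0$ and that $c'$ depends only on the orthogonal projection $y_V$ of $y$ to $V$.

The left side of (\ref{eq_P3}) involves only derivatives along $V^\perp$, so it is divisible by $c'^2$. Therefore $c'$ divides $\Theta$. For $y\in S$ we obtain
$$0=\Theta(y_V)=2\omega(g^2-2-\omega^2|y_V|^2).$$
On the other hand $g=2Y\cdot n=\omega\, y_V\cdot n$. So $g^2\leq\omega^2|y_V|^2=g^2-2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop_zero}
We have $\Gamma\neq\{0\}$.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is positive definite. Write $Q=16|\Lambda x|^2$ with $\Lambda$ symmetric and positive definite, and put $f=\sqrt\Phi$. Then $|\nabla f|=2|\Lambda x|$. So a trajectory of $\nabla f$ in $\R^N\setminus\{0\}$ exists for all times and satisfies $\ddot x=4\Lambda^2x$. It is bounded in the past, because $f$ increases along it. Hence $\dot x=2\Lambda x$, that is, $f=x\cdot\Lambda x$. By the last statement of Theorem \ref{th_G}, $f$ divides $|\Lambda x|^2$, so $\Lambda$ is scalar.

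We may thus take $\Phi=s^2$ and $Q=16s$, where $s=|x|^2$. In this proof a lower index denotes the degree of a homogeneous part. In degree five (\ref{I}) gives $8F_3=K_1s$, so a translation makes $F_3=K_1=0$. In degree four (\ref{II}) shows that $s$ divides $G_2^2$. Therefore
$$F=s^2+c_2+c_1+c_0,\qquad G=\gamma s+h_1+h_0.$$
In degrees $4,3,2,1,0$ the identity (\ref{I}) gives $K_0=-\gamma^2$, $4c_1=-\gamma h_1$ and
\begin{equation}\label{eq_C1}
\begin{gathered}
|\nabla c_2|^2+\gamma^2c_2=h_1^2+(2\gamma h_0+16c_0)s,\\
2\nabla c_2\cdot\nabla c_1=2h_0h_1-\gamma^2c_1,\qquad |\nabla c_1|^2=h_0^2-\gamma^2c_0.
\end{gathered}
\end{equation}
In degrees $4,3,2$ the identity (\ref{II}) gives $L=\gamma(8-4N+H\gamma)$ and
\begin{equation}\label{eq_C2}
\begin{gathered}
(H\gamma-2N+2)h_1=0,\\
(4\gamma-L)c_2+Hh_1^2=\big(\gamma B_0+(4N-H\gamma)h_0\big)s,
\end{gathered}
\end{equation}
where $B_0=\Delta c_2+\gamma^2/2-Hh_0$.

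Let $h_1\neq 0$. Then $H\gamma=2N-2$ and $4\gamma-L=H\gamma^2\neq 0$. After a rotation $h_1=\gamma mx_1$ and $c_2=\alpha s-m^2x_1^2$, with $m\neq 0$. The three equations (\ref{eq_C1}) give in turn $\alpha=m^2/2-\gamma^2/4$, $h_0=\gamma m^2/4$ and $16c_0=m^4-\gamma^2m^2$. Hence
$$F=(s+\alpha/2)^2-(mx_1+\gamma^2/8)^2$$
is reducible.

Let $h_1=0$. Then $c_1=0$ and $h_0^2=\gamma^2c_0$. Since $G\neq 0$, we have $\gamma\neq 0$. Write $h_0=\gamma\alpha$ and $c_0=\alpha^2$. By (\ref{eq_C1}) every eigenvalue of $c_2$ is $2\alpha$ or $2\alpha-A$, where $A=4\alpha+\gamma^2/4$. So after a rotation
$$F=(s+\alpha)^2-A(x_1^2+\cdots+x_p^2).$$
As $F$ is irreducible over $\C$, we have $A\neq 0$ and $2\leq p<N$. Then $c_2$ is not a multiple of $s$, and (\ref{eq_C2}) gives $L=4\gamma$, $H\gamma=4N-4$ and $B_0+4\alpha=0$. But $B_0+4\alpha=2A(1-p)\neq 0$.
\end{proof}

\section{Quartics of constant mean curvature}\label{sec_quartic}

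\begin{theorem}\label{th_quartic}
There is no CMC polynomial of degree four, in any number of variables.
\end{theorem}

\begin{proof}
Let $F$ be such a polynomial with $N$ minimal. Then $F$ is not invariant under a nonzero translation, so Section \ref{sec_leading} applies. We reach a contradiction in five steps.

{\bf Step 1:} The expansion at a real point at infinity.

Let $e\in\Gamma$ be a unit vector. Take orthonormal coordinates $(t,y)$ with $e=\partial/\partial t$, and scale $F$ so that $Q(e)=4$. Since $\Phi\geq 0$, we have $\nabla\Phi(e)=0$. So the coefficient of $t^3$ in $F$ is a constant, and it vanishes by the coefficient of $t^5$ in (\ref{I}). Thus
$$F=at^2+bt+c,\qquad G=2\rho t^2+gt+h,\qquad K=4t^2+\kappa t+\mu,$$
where $\rho$ is a number and the other coefficients are polynomials in $y$. The coefficient of $t^4$ in (\ref{I}) is $|\nabla a|^2=4\rho^2+4a$. By Lemma \ref{lem_quadric} we may write
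$$y=(u,v),\qquad u\in\R^{k+1},\qquad s=|u|^2,\qquad a=s-\rho^2.$$

We have $\Phi(1,u,v)=s+O(|y|^3)$. Hence $\nabla_u\Phi(1,u,v)=0$ defines near the origin an analytic graph $u=u(v)=O(|v|^2)$. The function $f(v)=\Phi(1,u(v),v)$ vanishes to order at least three. By Euler's formula it satisfies
$$Q(1,u(v),v)\,f=|\nabla f|^2+(4f-v\cdot\nabla f)^2.$$
Comparing the orders of vanishing we see that $f\equiv 0$. So $\Gamma$ contains the cone over this graph, and $k\geq 1$ by Corollary \ref{cor_even}. In particular $s$ is a prime element of $\R[u,v]$.

The coefficient of $t^4$ in (\ref{II}) is $\rho(k-H\rho)=0$. Moreover $\rho=2\hat G(e)/Q(e)$, where $\hat G$ is the quadratic part of $G$. Thus $\rho=\rho(e)$ is a continuous function on the unit vectors of $\Gamma$ which takes finitely many values. So it is locally constant.

From now on $E=u\cdot\nabla_u$. For a polynomial $f(u,v)$ we denote by $f_j$ its part which is homogeneous of degree $j$ in $u$, and we call $j$ the $u$-degree.

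{\bf Step 2:} The function $\rho$ does not vanish identically.

Suppose that $\rho\equiv 0$. Then $\Sigma$ is bounded. Indeed, let $x_i\in\Sigma$ tend to infinity with $x_i/|x_i|\to e\in\Gamma$. The eigenvalues of $D^2\Phi(e)$ are $2$, taken $k+1$ times, and $0$. Dividing (\ref{eq_H}) by $|x_i|^2$ we get $H\hat G(e)\geq 2k>0$, which is not the case.

Fix a unit vector $e\in\Gamma$, so that $F=st^2+bt+c$. Put $\mathcal D=b^2-4sc$ and $U=\{s>0,\ \mathcal D>0\}$. The set $U$ is nonempty and bounded, and over it $\Sigma$ consists of two bounded graphs $t_-<t_+$. Let $\mathcal Tf=\nabla f/\sqrt{1+|\nabla f|^2}$. Recall that
\begin{equation}\label{eq_mono}
(\mathcal Tf-\mathcal Tf')\cdot\nabla(f-f')>0\quad\text{wherever }\nabla f\neq\nabla f'.
\end{equation}
The horizontal parts of $\nu$ on the two graphs are $Z_\pm=-\epsilon_\pm\mathcal Tt_\pm$, where $\epsilon_\pm$ is the sign of $\nu\cdot e$. They satisfy $\dv Z_\pm=H$. All these functions and fields are bounded and semialgebraic. So the divergence theorem applies, and only the strata of $\partial U$ of codimension one contribute. Since $\{s=0\}$ has codimension at least two, $\mathcal D$ and $t_+-t_-$ vanish on these strata. On each component of $U$ we obtain
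$$\int Z_\pm\cdot\nabla(t_+-t_-)=-H\int(t_+-t_-)<0.$$
If $\epsilon_+=\epsilon_-$, the difference of these two equations contradicts (\ref{eq_mono}). So $\epsilon_+=-\epsilon_-$, and their sum together with (\ref{eq_mono}) gives $\epsilon_+=1$. Thus $\epsilon_\pm=\pm1$ on all of $U$. Equivalently, $G>0$ on both graphs.

The field $Z=Z_+-Z_-$ is bounded and divergence free. It changes sign when the two roots are exchanged, so it is $\sqrt{\mathcal D}$ times a rational field. Consider a general point of a boundary stratum of codimension one. If $\mathcal D$ vanishes there to odd order, then $Z$ tends to zero. If the order is even, then $U$ lies on both sides and the two roots continue analytically across the stratum. Along each of the two analytic graphs $\nu$ is a meromorphic unit normal, so the sign of $\nu\cdot e$ is constant. Hence the upper graph remains the upper one, and $Z$ is continuous across the stratum. In both cases the boundary terms cancel, and
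$$\int_UZ\cdot\nabla(t_++t_-)=0.$$
By (\ref{eq_mono}), applied to $t_+$ and $-t_-$, the rational function $t_++t_-=-b/s$ is constant. After a translation in $t$ we have $b=0$. Then $G=|\nabla F|$ takes the same values on both graphs, so $g=0$.

The coefficient of $t^2$ in (\ref{II}) and the coefficients of $t^2$ and $t^0$ in (\ref{I}) are now
$$2Eh=2kh+Ls,\qquad 4s^2+4(E-1)c=\mu s,\qquad |\nabla c|^2=h^2+\mu c.$$
The first two show that $h_0=c_0=0$ and that $s$ divides $c-c_1$. The third one, at $u=0$, gives $c_1=0$. So $s$ divides $F$, a contradiction.

{\bf Step 3:} A normal form.

Choose $e$ which maximizes $Q$ among the unit vectors of $\Gamma$ with $\rho(e)\neq 0$. After a homothety, and scaling $F$ again, we have $H=k$, $\rho=1$ and $a=s-1$. Along the graph of Step 1 the function $Q(x)/|x|^2$ has a local maximum at $e$. Hence $\kappa$ does not depend on $v$. Let $\beta$ be the affine function of $u$ with $4(E+1)\beta=\kappa$.

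The coefficient of $t^3$ in (\ref{I}) is $4(E-1)b=4g+\kappa a$, that is, $(E-1)(b-\beta a)=g-2\beta$. The image of $E-1$ has no terms of $u$-degree one. So $g^*=g-2\beta$ depends only on $v$, and
$$b=\beta a+w-g^*,\qquad w=u\cdot q(v),\qquad \deg q\leq 2.$$
The coefficient of $t^3$ in (\ref{II}) is $Eg=\Delta b-\kappa/2-kg$, which reduces to $u\cdot\Delta q=kg^*$. Therefore $g^*=0$ and $\Delta q=0$.

Put $T=t+\beta/2$ and
\begin{gather*}
\nn=\nabla\beta/2,\qquad \ell=\nn\cdot u,\qquad \partial=\nn\cdot\nabla_u,\qquad \sigma=1+|\nn|^2,\\
p=\nn\cdot q,\qquad z=\nabla_vw,\qquad W=D^2_vw,\qquad \tau=4\sigma-L/2.
\end{gather*}
The symmetric matrix $W$ is linear in $u$ and does not depend on $v$. With new polynomials $c,h,\mu$ in $y$, where $\deg h,\deg\mu\leq 2$, we have
$$F=aT^2+wT+c,\qquad G=2T^2+h,\qquad K=4T^2+8\ell T+\mu.$$
Below, $\nabla$ and $\Delta$ refer to $y$. In the coordinates $(T,y)$ the scalar product of the Euclidean gradients of $f$ and $f'$ is
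$$\sigma f_Tf'_T+f_T\,\partial f'+f'_T\,\partial f+\nabla f\cdot\nabla f',$$
and the Euclidean Laplacian of $f$ is $\sigma f_{TT}+2\,\partial f_T+\Delta f$. The coefficients of $T^2,T,1$ in (\ref{I}) are
\begin{align}
4\sigma a^2+4ap+|q|^2+|z|^2+4(E-1)c&=4h+4\ell w+\mu a,\label{A2}\\
4\sigma aw+4a\,\partial c+2pw+2\nabla w\cdot\nabla c&=8\ell c+\mu w,\label{A1}\\
\sigma w^2+2w\,\partial c+|\nabla c|^2&=h^2+\mu c.\label{A0}
\end{align}
Further, $B=4\ell T+2\sigma a+2p+\Delta c-\mu/2-kh$, and the same coefficients in (\ref{II}) give
\begin{align}
\Delta c&=\mu/2+(E+k)h+(\tau-2\sigma)a,\label{B2}\\
4\sigma w+2a\,\partial h+4\,\partial c+\nabla w\cdot\nabla h&=4\ell h+Lw,\label{B1}\\
w\,\partial h+\nabla c\cdot\nabla h&=h(\tau a+2p+Eh)+Lc.\label{B0}
\end{align}

Define $\tilde M$, of degree at most two, by $\mu=4(E+1)\tilde M+4\sigma a+4p$, and put $m=\tilde M_2$. Then (\ref{A2}) reads
$$4(E-1)(c-a\tilde M)=4(h-2\tilde M)+4\ell w-|q|^2-|z|^2.$$
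Hence
$$h=2\tilde M+\delta(u)+\eta(v),\qquad c=a\tilde M+\delta-\eta+r+\ell w+\tfrac14(|q|^2-|z|^2),$$
where $\delta$ is a quadratic form and $r=r_1$. Substitute this in (\ref{B2}). Since $\Delta q=0$, we have $\Delta(|q|^2-|z|^2)=-2\tr W^2$. In $u$-degrees two and zero we get
\begin{equation}\label{eq_trace}
(k+2)\delta+\tfrac12\tr W^2=\theta s,\qquad k\eta+\Delta\eta=\Delta\delta-\theta,
\end{equation}
where $\theta=\Delta\tilde M-\tau$ is a number. In particular $\eta$ is constant.

We claim that $s$ divides $\delta$. All congruences are modulo $s$. In $u$-degree three (\ref{B1}) gives $\ell\delta\equiv 0$, so we may assume that $\nn=0$. In $u$-degree four (\ref{B0}) gives $4mh_2\equiv 2h_2^2$, that is, $(2m+\delta)\delta\equiv 0$. If the claim fails, then $\delta\equiv-2m\not\equiv 0$, and by (\ref{eq_trace})
$$\tr W^2\equiv(4k+8)m.$$
In $u$-degree three (\ref{A1}) gives $z\cdot Wz+8mw\equiv 0$. Taking the Hessian in $v$ we get $W^3+4mW\equiv 0$. At a complex zero $u$ of $s$ with $m(u)\neq 0$, every nonzero eigenvalue of $W$ has square $-4m$. So $\tr W^2=-4jm$ there for an integer $j\geq 0$. This contradiction proves the claim.

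Write $\delta=\gamma s$. By (\ref{eq_trace}) we have $\tr W^2=2k\varepsilon s$ for a number $\varepsilon\geq 0$, and $\eta=\gamma-\varepsilon$. With $M=\tilde M+\gamma$ we arrive at
\begin{equation}\label{eq_normal}
\begin{gathered}
h=2M+\gamma a-\varepsilon,\qquad \mu=4(E+1)M+4\sigma a+4p-4\gamma,\\
c=aM+R,\qquad R=r+\ell w+\tfrac14(|q|^2-|z|^2)+\varepsilon,\\
\tr W^2=2k\varepsilon s,\qquad \Delta M=(k+2)\gamma+k\varepsilon+\tau.
\end{gathered}
\end{equation}
Now (\ref{B1}) becomes
\begin{equation}\label{E1}
(4\sigma-L+2\gamma)w+8a\,\partial M+4\,\partial R+2\nabla w\cdot\nabla M+4\varepsilon\ell=0,
\end{equation}
and with its help (\ref{A1}) becomes
\begin{multline}\label{E2}
2\nabla w\cdot\nabla R=4a^2\partial M+8\ell R+(4EM+2p-4\gamma)w\\
+a\big((4\sigma-L+2\gamma)w+4\varepsilon\ell\big).
\end{multline}
If we put $D=|\nabla M|^2-4\sigma M$, then (\ref{A0}) and (\ref{B0}) become
\begin{multline}\label{E3}
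a^2D-(\gamma a-\varepsilon)^2+4(\varepsilon-pa)M+\sigma w^2+2w(2\ell M+\partial R)\\
+4M\,ER+2a\nabla M\cdot\nabla R+|\nabla R|^2=\mu R,
\end{multline}
\begin{multline}\label{E4}
2aD+2\gamma\ell w+2\nabla M\cdot\nabla R+2\gamma ER+2\varepsilon EM\\
=(\gamma a-\varepsilon)(2\gamma s+\tau a)+2ph+LR.
\end{multline}
The polynomial $R$ has $u$-degree at most two. Take the terms of $u$-degree at least four in (\ref{E2}), of $u$-degree six in (\ref{E3}), and of $u$-degree four in (\ref{E4}). They give
\begin{equation}\label{eq_top}
\partial M=0,\qquad D_2=|\nabla m|^2+|\nabla_vM_1|^2-4\sigma m=0,\qquad \gamma(2\gamma+\tau)=0.
\end{equation}
In particular $m\geq 0$ and $\gamma(2\gamma s+\tau a)=2\gamma^2$.

{\bf Step 4:} The case $w=0$.

Here $\varepsilon=p=0$ and $R=r$. Subtracting $a$ times (\ref{E4}) from (\ref{E3}) we obtain
$$|\nabla r|^2=a^2(D-\gamma^2)+\big(\mu-4M+(2\gamma-L)a\big)r.$$
All terms except $a^2(D-\gamma^2)$ have $u$-degree at most three, so $D=\gamma^2$. At $u=0$ we then get $|\nabla_ur|^2=0$. Hence $r=0$ and $F=a(T^2+M)$ is reducible, a contradiction.

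{\bf Step 5:} The case $w\neq 0$.

In $u$-degree one (\ref{E2}) reduces to $(4\sigma-L+6\gamma)w=4\varepsilon\ell$. If $\varepsilon>0$, then $W\neq 0$, so $w$ depends on $v$. Thus in all cases
$$L=4\sigma+6\gamma,\qquad \varepsilon\ell=0.$$
Then $\tau=2\sigma-3\gamma$, and $\gamma\in\{0,2\sigma\}$ by (\ref{eq_top}). In $u$-degree three (\ref{E2}) gives
\begin{equation}\label{eq_W}
z\cdot Wz-4\ell|z|^2=2\lambda w,\qquad \lambda=2\gamma s-4m-4\ell^2.
\end{equation}

If $\varepsilon>0$, then $\nn=0$. Let $\varepsilon=0$. Then $W=0$ and the left side of (\ref{eq_W}) does not depend on $v$. Either $z=0$ or $w$ depends on $v$, and in both cases $\lambda=0$. Since $\partial m=0$, we have $m(\nn)=0$. If $\nn\neq 0$, the equality $\lambda(\nn)=0$ gives $\gamma=2|\nn|^2\notin\{0,2\sigma\}$. Therefore we always have
$$\nn=0,\qquad \sigma=1,\qquad \ell=p=0,\qquad \gamma\in\{0,2\}.$$

Differentiating (\ref{eq_W}) in $v$ we get $W^2z=\lambda z$ and $W^3=\lambda W$. So $2k\varepsilon s=\lambda\rank W$ for real $u$. If $\varepsilon>0$, this shows that $\lambda$ is a positive multiple of $s$. Thus $m=\alpha s$ for a number $\alpha$, and one of the following holds:
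\begin{center}
(a) $\varepsilon=0$, $\gamma=0$, $\alpha=0$;\qquad (b) $\varepsilon=0$, $\gamma=2$, $\alpha=1$;

(c) $\varepsilon>0$, $\gamma=2$, $0\leq\alpha<1$.
\end{center}
From (\ref{eq_top}) and from the terms of $u$-degree one in (\ref{E1}) we have
\begin{equation}\label{eq_M1}
|\nabla_vM_1|^2=4\alpha(1-\alpha)s,\qquad (\nabla M_0\cdot\nabla)q=2(\gamma-\alpha)q.
\end{equation}
In each of the three cases (\ref{E4}) takes the form
\begin{equation}\label{E5}
2a(D-\gamma^2)+2\nabla M\cdot\nabla R+2\gamma ER+2\varepsilon(EM+\gamma)=(4+6\gamma)R.
\end{equation}

We have $R_2=-|z|^2/4$, so $|\nabla_vR_2|^2=|Wz|^2/4=-\lambda R_2$. The terms of $u$-degree four in (\ref{E3}), divided by $s$, and the terms of $u$-degree two in (\ref{E5}) are
\begin{align*}
s(D_0-\gamma^2)+2(\nabla M\cdot\nabla R)_2&=(4+2\gamma)R_2,\\
2s(D_0-\gamma^2)+2(\nabla M\cdot\nabla R)_2+4\varepsilon\alpha s&=(4+2\gamma)R_2.
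\end{align*}
Hence
\begin{equation}\label{eq_D0}
D_0=|\nabla_uM_1|^2+|\nabla M_0|^2-4M_0=\gamma^2-4\varepsilon\alpha.
\end{equation}
This shows that the quadratic part of $M_0$ is a sum of squares, so $\Delta M\geq\Delta m=2(k+1)\alpha$. In case (b) we have $\Delta M=2k$ by (\ref{eq_normal}), and this case is excluded.

Finally take the terms of $u$-degree zero in (\ref{E5}). By (\ref{eq_M1}) and (\ref{eq_D0}) they give
\begin{equation}\label{eq_final}
2\nabla_ur\cdot\nabla_uM_1=(1-\gamma/2+2\alpha)|q|^2+(4+4\gamma-8\alpha)\varepsilon.
\end{equation}
If $\alpha=0$, then $\nabla_vM_1=0$ and $D_1=-4M_1$. The terms of $u$-degree three in (\ref{E5}) then give $M_1=0$. In case (a) we get $q=0$ from (\ref{eq_final}), contrary to $w\neq 0$. If $0<\alpha<1$, then by (\ref{eq_M1}) the affine map $v\mapsto\nabla_uM_1$ is onto $\R^{k+1}$. So in case (c) there is always a real point $v$ at which the left side of (\ref{eq_final}) vanishes, while the right side is at least $(12-8\alpha)\varepsilon>0$. This contradiction finishes the proof.
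\end{proof}

Together with Corollary \ref{cor_even} this gives the classification up to degree five.

\begin{corollary}\label{cor_main}
Let $S\subset\R^N$ be a connected smooth hypersurface of nonzero constant mean curvature, not necessarily complete. If a nonzero polynomial of degree at most five vanishes on $S$, then $S$ is an open subset of a round sphere or of a round cylinder.
\end{corollary}

\begin{proof}
A hypersurface of constant mean curvature is real analytic. So some irreducible factor $F$ of the polynomial vanishes on $S$, and $F$ is a CMC polynomial. By Corollary \ref{cor_even} and Theorem \ref{th_quartic} its degree is two. Then $G$ and $K$ are nonzero constants, and we can scale $F$ so that $K=4$. By (\ref{I}) and Lemma \ref{lem_quadric} we have $F=|u|^2-\rho^2$ with $\rho\neq 0$. Since $F$ is irreducible, $u$ has at least two coordinates.
\end{proof}

A regular algebraic hypersurface is closed in $\R^N$. Hence we obtain the conjecture of Barbosa and do Carmo in these degrees:

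\begin{corollary}
A connected regular algebraic hypersurface of $\R^N$ with nonzero constant mean curvature, defined by a polynomial of degree at most five, is a round sphere or a round cylinder.
\end{corollary}

\end{document}
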